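# Untangling wheels and fans: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Pikhurko, Ravsky, Schacht and Verbitsky proved that the wheel can be drawn on any $n$ points so that every untangling leaves at most $(2+o(1))\sqrt n$ vertices fixed. For the fan they obtained $(2\sqrt2+o(1))\sqrt n$. Their proof quotes the sharp bound on the expected length of a longest increasing subsequence, a concentration theorem for that length, and Whitney's embedding theorem. We prove both bounds from scratch. One injection replaces the first two results, and an observation about a triangle replaces the third.

## 1. Introduction

A *drawing* of a graph $G$ is an injective map $\pi:V(G)\to\mathbb R^2$, with the edges drawn as straight segments. It is *plane* if edges meet only at common endpoints. For a planar graph $G$, let $\operatorname{fix}(G,\pi)$ be the largest number of vertices on which a plane drawing of $G$ agrees with $\pi$. Put

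$$\operatorname{FIX}(G)=\max_X\ \min_{\pi(V(G))=X}\operatorname{fix}(G,\pi),$$

where $X$ ranges over all sets of $|V(G)|$ points in the plane.

Let $N=n-1\ge3$. The *fan* $F_n$ consists of a path on the *rim vertices* $1,\dots,N$ and a *hub* $c$, which is joined to every rim vertex. The edge $ci$ is called *spoke $i$*. The *wheel* $W_n$ is $F_n$ with one more rim edge, joining $N$ to $1$.

**Theorem.** *Let $n$ be sufficiently large and let $t=\lceil 3n^{1/4}\sqrt{\ln n}\,\rceil$. For every set $X$ of $n$ points in the plane there is a bijection $\pi:\{c,1,\dots,N\}\to X$ such that*

$$\operatorname{fix}(W_n,\pi)\le 2\sqrt n+4t\qquad\text{and}\qquad \operatorname{fix}(F_n,\pi)\le 2\sqrt{2n}+7t .$$

*In particular, $\operatorname{FIX}(W_n)\le(2+o(1))\sqrt n$ and $\operatorname{FIX}(F_n)\le(2\sqrt2+o(1))\sqrt n$.*

No general position assumption is made on $X$.

### Previous work

The two bounds on $\operatorname{FIX}$ are the main theorem of Kang, Pikhurko, Ravsky, Schacht and Verbitsky [9, Theorem 3.5]. I know of no later improvement and no other proof. An $O(\sqrt n)$ bound for fans on collinear points was known earlier [8], and the order $\sqrt n$ is optimal for both graphs [13].

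The proof in [9] places the rim vertices at random and observes that the hub can see the points in only polynomially many cyclic orders. It then uses three outside results:

1. Pilpel's bound $\mathbb E L_m\le2\sqrt m$ [12], proved with Young tableaux. Here $L_m$ is the length of a longest increasing subsequence in a uniformly random ordering of $m$ distinct numbers.
2. The concentration of $L_m$ about its mean, due to Frieze [7] and Bollobás and Brightwell [4].
3. Whitney's theorem on embeddings of 3-connected planar graphs.

For the fan it also needs an induction on drawings and a second tail estimate, for pairs of "non-interweaving" monotone subsequences.

The difficulty lies in items 1 and 2, since the usual first-moment argument gives only the constant $e$ in place of $2$. One could quote a sharper tail theorem instead [2, 10, 14], but its proof would then contain the difficulty. The known elementary route to the constant $2$ proves stationarity of a particle system and then passes from a Poisson or Bernoulli model to permutations [3, 5].

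### What is new

I keep the random placement and the count of cyclic orders from [9]. The new ingredient is the proof of Lemma 1. It obtains the constant $2$ and a strong enough tail bound together, from one injection between finite sets. It needs no tableaux, concentration inequality, stationary process or Poissonization.

In addition, one short geometric argument handles both graphs. Applying Lemma 1 to arcs of the cyclic orders makes a second tail estimate unnecessary. Sections 2–4 contain the whole proof and use no cited result.

The injection draws on known ideas. Its exchange rule is patience sorting, that is, the first row of Schensted insertion (see [1]). Its extra cards and empty slots are finite analogues of the sources and sinks of Cator and Groeneboom [5]. Boundary terms of this kind give tail bounds in last-passage percolation [6], and a related construction on rook placements is used for algebraic purposes in [11]. Tail bounds of this strength are known, but I have not seen this counting proof elsewhere. The triangle in Lemma 2 also appears in the treatment of the fan in [9].

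## 2. Increasing subsequences

**Lemma 1.** *For all integers $m\ge1$, $s\ge\sqrt m$ and $t\ge0$,*

$$\Pr(L_m>2s+t)\le m\,(m/s^2)^t .$$

*Proof.* Let $M=m+s$. Take cards numbered $1,\dots,M$ and a row of $M$ slots. In a *position*, each slot holds at most one card, and the remaining cards form an unordered *hand*. If $g$ slots are empty, the hand has $g$ cards. The number of such positions is $a_g=\binom Mg^2(M-g)!$, so

$$\frac{a_{g+1}}{a_g}=\frac{M-g}{(g+1)^2}\le\frac m{s^2}\le1\qquad(s\le g<M).\tag{1}$$

Start from a position with $s$ empty slots, and fill these slots with identical dummy cards of value $0$. Visit the slots from left to right, and at each one apply the following rule.

> Take the card $x$ in the slot into the hand. Put in its place the smallest card in the hand that is greater than $x$. If there is none, leave the slot empty.

A dummy is never put down, so all $s$ dummies end in the hand. Discard them. This leaves a final position, with $g$ empty slots, say.

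*(a) The final position determines the initial one.* Return the dummies to the hand and undo the steps from right to left. If the current slot holds $y$, then the card taken from it was the largest card now in the hand that is smaller than $y$. If the slot is empty, it was the largest card now in the hand.

*(b) Every increasing subsequence $x_1<\dots<x_\ell$ of the initial row has $\ell\le s+g$.* A card leaves the hand only in exchange for a smaller one. So for each $v$, the number of cards of value at most $v$ in the hand never decreases. By induction on $j$, after the step that takes $x_j$ the hand holds at least $j$ cards of value at most $x_j$: it holds $x_j$ and at least $j-1$ smaller cards. After the last step the hand consists of $g$ real cards and $s$ dummies, so $\ell\le s+g$.

Now choose the initial position uniformly among the $a_s$ possibilities. The $m$ real cards in its row are in uniformly random order. If they contain an increasing subsequence longer than $2s+t$, then $g>s+t$ by (b). By (a) and (1),

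$$\Pr(L_m>2s+t)\le\sum_{s+t<g\le M}\frac{a_g}{a_s}\le m\,(m/s^2)^t.\qquad\square$$

For example, take $m=3$ and $s=1$, and write $*$ for an empty slot. The row $(2,*,1,4)$ with hand $\{3\}$ becomes the row $(3,2,*,*)$ with hand $\{1,4\}$.

## 3. The order of the spokes

**Lemma 2.** *In a plane drawing of $W_n$, the spokes appear around the hub in the order $1,\dots,N$, clockwise or counterclockwise. In a plane drawing of $F_n$, the labels increase along each of the two ways around the hub from spoke $1$ to spoke $N$.*

*Proof.* Let $ij$ be a rim edge. Spokes $i$ and $j$ divide the directions at $c$ into two angles. No other spoke meets the edge $ij$. Hence another spoke lies in the smaller angle exactly when its rim vertex is inside the triangle $cij$. A rim path that avoids $i$ and $j$ does not meet the boundary of this triangle, so *all its spokes lie in the same angle*.

In the wheel, the rim vertices other than $i$ and $j$ form one such path. So spokes $i$ and $j$ are consecutive for every rim edge $ij$, as claimed.

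In the fan, let $i<N$. Suppose that both spokes next to spoke $i$ have smaller labels. They lie in different angles of spokes $i$ and $i+1$, although both belong to the path $1,\dots,i-1$. This is impossible, so $N$ is the only local maximum of the cyclic sequence of labels. On either way from $1$ to $N$, the first descent would give another local maximum. Hence there is no descent. $\square$

## 4. Proof of the theorem

Take $n$ large enough that $7\le t\le\sqrt n$. Place the hub at any point of $X$, and let $Y$ be the set of the other $N$ points.

**Sweeps.** Call a point *generic* if it lies on no line through two points of $Y$. From a generic point, the points of $Y$ are seen in distinct directions, and hence in a cyclic order. A *sweep* is a list of at most $N$ consecutive points in such an order, read clockwise or counterclockwise.

There are $k\le\binom N2$ lines through two points of $Y$. They cut the plane into at most $1+k(k+1)/2\le n^4$ regions, since the $i$th line adds at most $i$ regions. As the viewpoint moves within a region, no two directions ever coincide, so the cyclic order stays the same. A nonempty sweep is therefore determined by a region, a first point, a length and a direction. So there are at most $2n^6$ nonempty sweeps.

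**The placement.** Label $Y$ with $1,\dots,N$ uniformly at random. The labels along a given sweep of length $m\ge1$ are in uniformly random relative order. Apply Lemma 1 with $s=\lceil\sqrt m\,\rceil+t$. Since $(1+x)^2\ge e^x$ for $0\le x\le1$,

$$s^2/m\ge(1+t/\sqrt n)^2\ge e^{t/\sqrt n}.$$

The sweep thus has an increasing subsequence longer than $2s+t$ with probability at most $ne^{-t^2/\sqrt n}\le n^{-8}$. As $2n^6\cdot n^{-8}<1$, some labelling has the following property.

> $(\ast)$ In every sweep, of any length $m$, every increasing subsequence of labels has length at most $2\sqrt m+3t+2$.

Let $\pi$ place each rim vertex at the point carrying its label.

**Counting fixed vertices.** Consider any plane drawing of $W_n$ or $F_n$, and call a vertex *fixed* if it is where $\pi$ puts it. Move the hub slightly to a generic point. A small enough move keeps the drawing plane, and it does not affect which rim vertices are fixed. In both counts below we add $1$ for the hub.

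For the wheel, turn a ray once around the hub, starting at spoke $1$ and going in the direction given by Lemma 2. The ray meets $Y$ in a sweep of length $N$, in which the fixed rim vertices form an increasing subsequence. By $(\ast)$, the number of fixed vertices is at most

$$(2\sqrt N+3t+2)+1\le2\sqrt n+4t.$$

For the fan, the rays along spokes $1$ and $N$ bound two open angles. In each angle, read the points of $Y$ from ray $1$ towards ray $N$. This gives two sweeps, possibly empty, of lengths $a$ and $b$ with $a+b\le n$. Spokes do not overlap, so every fixed vertex other than $c$, $1$ and $N$ lies in one of these sweeps. By Lemma 2, the fixed rim vertices in each sweep form an increasing subsequence. By $(\ast)$ and the inequality $\sqrt a+\sqrt b\le\sqrt{2(a+b)}$, the number of fixed vertices is at most

$$2\sqrt a+2\sqrt b+2(3t+2)+3\le2\sqrt{2n}+7t.\qquad\blacksquare$$
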